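\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\X{\mathbb{X}}
\def\ft{\mathfrak{t}}
\def\cI{\mathcal{I}}
\def\cJ{\mathcal{J}}
\def\CZ{\mathcal{C}_{\Z}}
\def\CZhat{\widehat{\mathcal{C}}_{\Z}}
\DeclareMathOperator{\cf}{CF}
\DeclareMathOperator{\hf}{HF}
\DeclareMathOperator{\cfk}{CFK}
\DeclareMathOperator{\hfhat}{\widehat{HF}}
\DeclareMathOperator{\cfhat}{\widehat{CF}}
\DeclareMathOperator{\im}{im}
\numberwithin{equation}{section}

\title{Satellites of infinite rank in PL knot concordance}
\author{Claude}
\date{Autonomous unpublished manuscript}

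\begin{document}

\begin{abstract}
Let $P$ be a satellite pattern for which $\tau(P(K))$ is not a constant function of the knot $K\subset S^3$. We show that satellites with pattern $P$ generate a subgroup of infinite rank in the homology concordance group modulo knots in $S^3$. This proves the PL analogue of a conjecture of Hedden and Pinz\'on-Caicedo for all such patterns. As an application, we find an infinite family of Whitehead doubles, each topologically slice and of genus one, no nontrivial combination of which bounds a PL disk in a homology ball.
\end{abstract}

\maketitle

\section{Introduction}

Let $\CZhat$ be the group of pairs $(Y,K)$ up to smooth concordance in homology cobordisms, where $K$ is an oriented knot in a homology sphere $Y$ that bounds a smooth homology ball. Knots in $S^3$ form a subgroup $\CZ$. A knot bounds a PL surface of genus $h$ in a homology ball exactly when it is joined to a knot in $S^3$ by a smooth surface of genus $h$ in a homology cobordism. Thus $\CZhat/\CZ$ is the group of knots up to \emph{PL concordance}.

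In \cite{Levine} Levine shows that this quotient is nontrivial. In \cite{HLL} Hom, Levine and Lidman show that it is infinitely generated and has elements of infinite order. Zhou \cite{Zhou21} finds a $\Z^\infty$ subgroup, and Dai, Hom, Stoffregen and Truong \cite{DHST} find a $\Z^\infty$ summand. In \cite{HSZ} Hom, Stoffregen and Zhou produce knots of arbitrarily large PL genus. The independent families in \cite{Zhou21,DHST} consist of knots whose genus tends to infinity.

Satellites with a fixed pattern of winding number zero have bounded genus, and are hard to tell apart even in $S^3$. For instance, Sato \cite{Sato} proves that the knot Floer complexes of genus one knots in $S^3$ fall into three stable equivalence classes. Nevertheless, Hedden and Kirk \cite{HK} show that Whitehead doubles generate a subgroup of infinite rank in the smooth concordance group. Hedden and Pinz\'on-Caicedo \cite{HPC} conjecture that the same is true of the image of every non-constant satellite operator. The conjecture is proved for large classes of patterns in \cite{HPC} and by Dai, Hedden, Mallick and Stoffregen \cite{DHMS}. These results concern knots in $S^3$, all of which are trivial in PL concordance.

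We consider the same question in $\CZhat/\CZ$, and answer it for every pattern whose non-constancy is detected by the Ozsv\'ath--Szab\'o invariant $\tau$. Satellites in homology spheres are formed with the Seifert framing. For $n\geq1$ put
\[\Sigma_n=S^3_{-1}(T_{2,4n+1}).\]

\begin{theorem}\label{thm:main}
Let $P$ be a pattern and let $h\geq0$ be an integer. Suppose that $\tau(P(K))-\tau(P(K'))>2h$ for some knots $K,K'\subset S^3$. Then there are knots $J_n\subset\Sigma_n\#-\Sigma_n$, for $n\geq1$, such that no nontrivial integer linear combination of the satellites $P(J_n)$ bounds a PL surface of genus at most $h$ in a homology ball.

In particular, if $\tau\circ P$ is not constant on knots in $S^3$, then the image of
\[\CZhat\xrightarrow{\ P\ }\CZhat\longrightarrow\CZhat/\CZ\]
generates a subgroup of infinite rank.
\end{theorem}

A pattern of nonzero winding number satisfies the hypothesis for every $h$. The main interest of the theorem is in winding number zero, where it gives the PL analogue of the theorem of Hedden and Kirk. We call a knot in a homology sphere $Y$ \emph{topologically slice} if it bounds a locally flat disk in the contractible topological four-manifold bounded by $Y$.

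\begin{corollary}\label{cor:whitehead}
For each $r\geq1$, the $r$-fold iterated positive untwisted Whitehead doubles generate a subgroup of infinite rank in $\CZhat/\CZ$. In particular, $\CZhat/\CZ$ has a $\Z^\infty$ subgroup with a basis of topologically slice knots of Seifert genus one.
\end{corollary}

\begin{corollary}\label{cor:genus}
For each $h\geq 0$ there is a $\Z^\infty$ subgroup of $\CZhat$, consisting of topologically slice knots, in which no nonzero element bounds a PL surface of genus at most $h$ in a homology ball.
\end{corollary}

Genus one is the least possible in Corollary~\ref{cor:whitehead}. To our knowledge, it was not known that knots of any bounded genus generate a subgroup of infinite rank in $\CZhat/\CZ$. Theorem~\ref{thm:main} leaves open the patterns of winding number zero on which $\tau$ is constant, and it does not prove the original conjecture, in which the companions lie in $S^3$.

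The companions $J_n$ are built from $(p,1)$--cables of the meridian of a surgery curve. Truong \cite{Truong} computes the knot Floer filtration of these cables in large surgeries. Zhou \cite{Zhou} extends her formula, and that of Hedden and Levine \cite{HL}, to other surgeries, and the cables are applied to PL surfaces in \cite{HSZ}. The complex $\cf^-(\Sigma_n)$ has a summand with generators $x_0,x_1,y$ and differential $\partial y=U^n(x_0+x_1)$. As $p$ grows, the cable moves the filtration level of $y$ arbitrarily far above the average of the levels of $x_0$ and $x_1$. We show that a gap survives the satellite operation. Since conjugation exchanges $x_0$ and $x_1$, a homology cobordism cannot discard this summand, and the gap obstructs concordance into $S^3$. The use of conjugation together with orders of $U$--torsion follows Hendricks, Hom and Lidman \cite{HHL}; conjugation is applied to satellites, through branched covers, in \cite{DHMS}.

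\section{The knot Floer filtration of satellites of cables of the meridian}

In this section we estimate the filtration levels of $x_0$, $x_1$ and $y$, first for cables of the meridian and then for their satellites.

We begin with the results that we will quote. Coefficients are in $\F=\Z/2$, and the generator of $\hf^-(S^3)=\F[U]$ has degree zero. A null-homologous knot $K$ in a rational homology sphere $Y$ filters $\cfhat(Y)$. Let $I_m(K)\subset\hfhat(Y)$ be the image of the homology of the $m$th filtration level. It is a graded subspace. For a nonzero class $\alpha\in\hfhat(Y)$ and a nonzero linear functional $\lambda$ on $\hfhat(Y)$, set
\[\tau_\alpha(K)=\min\{m\mid\alpha\in I_m(K)\},\qquad
\tau^\lambda(K)=\min\{m\mid\lambda(I_m(K))\neq0\}.\]
The complex $\cf^-(-Y)$ is dual over $\F[U]$ to $\cf^-(Y)$, and the mirror $\overline K\subset-Y$, suitably oriented, induces the dual filtration. The filtered complex of a connected sum is homotopy equivalent to the tensor product of the filtered complexes of the summands. See \cite{OSknots,HR}. Consequently
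\begin{align}
\tau^\lambda(K)&=-\tau_\lambda(\overline K),\label{eq:dual}\\
I_m(K_1\#K_2)&=\sum_{a+b=m}I_a(K_1)\otimes I_b(K_2).\label{eq:kunneth}
\end{align}
In particular, connected sum with a knot $T\subset S^3$ adds $\tau(T)$ to every $\tau_\alpha$.

\begin{theorem}[Hedden--Raoux \cite{HR}]\label{thm:adjunction}
Let $W$ be a cobordism between rational homology spheres $Y_1$ and $Y_2$, and let $S\subset W$ be a smooth connected oriented cobordism between null-homologous knots $K_1$ and $K_2$. If $\widehat F_{W,\ft}(\alpha)=\beta\neq0$, then
\[\langle c_1(\ft),[S]\rangle+[S]^2+2\bigl(\tau_\beta(K_2)-\tau_\alpha(K_1)\bigr)\leq2g(S),\]
where $[S]$ is the class obtained by capping off $S$ with Seifert surfaces.
\end{theorem}

Let $\iota$ denote conjugation. On $\hf^-$ and $\hfhat$ it satisfies
\begin{equation}\label{eq:conj}
\iota\circ F_{W,\bar\ft}=F_{W,\ft}\circ\iota;
\end{equation}
see \cite{OSfour,HM}. For a homology sphere $Y$, call an automorphism of $\hfhat(Y)$ a \emph{symmetry} if it is induced by a grading-preserving homotopy self-equivalence of $\cf^-(Y)$. Conjugation is a symmetry, and the transpose of a symmetry is a symmetry of $\hfhat(-Y)$.

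Now let $J$ be a knot in a homology sphere $Y$, and write $C=\cfk^\infty(Y,J)$. Put
\[\widehat A_s=C\{\max(i,j-s)=0\},\qquad \widehat B_s=C\{i=0\}=\cfhat(Y).\]
Fix an integer $f\neq0$. The map $v_s\colon\widehat A_s\to\widehat B_s$ is the projection. The map $h_s\colon\widehat A_s\to\widehat B_{s+f}$ is the projection to $C\{j=s\}$, followed by $U^s$, followed by a map $C\{j=0\}\to C\{i=0\}$ induced by a graded homotopy equivalence $C\{j\leq0\}\simeq C\{i\leq0\}$. Let $W_f$ be the two-handle cobordism from $Y$ to $Y_f(J)$. Let $\ft_s$ be the spin$^c$ structure on $W_f$ whose first Chern class takes the value $2s-f$ on the capped-off Seifert surface.

\begin{theorem}[Ozsv\'ath--Szab\'o {\cite[Section 4]{OSinteger}}]\label{thm:cone}
The group $\hfhat(Y_f(J))$ is the homology of the mapping cone of $\sum(v_s+h_s)\colon\bigoplus\widehat A_s\to\bigoplus\widehat B_s$. The map $\widehat F_{W_f,\ft_s}$ is induced by the inclusion of $\widehat B_s$ into the cone.
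\end{theorem}

The analogous cone, formed from $A^-_s=C\{\max(i,j-s)\leq0\}$ and $B_s^-=C\{i\leq0\}$, computes $\cf^-$ of the surgery \cite{MO}.

For the rest of this section, fix $n\geq1$ and put $g=2n$.

\begin{lemma}\label{lem:model}
The complex $\cf^-(\Sigma_n)$ is homotopy equivalent to a finitely generated free complex $C_n$ whose differential vanishes modulo $U$. This complex has a homogeneous basis containing elements $x_0,x_1,y$ with the following properties.
\begin{enumerate}
\item The elements $x_0,x_1$ are cycles of degree $0$, the element $y$ has degree $1-2n$, and $\partial y=U^n(x_0+x_1)$. These elements span a direct summand of $C_n$.
\item Every other basis element has negative degree. Those of odd degree have degree less than $1-2n$.
\item The torsion submodule of $\hf^-(\Sigma_n)$ is annihilated by $U^n$.
\item Conjugation exchanges the homology classes of $x_0$ and $x_1$.
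\end{enumerate}
\end{lemma}

\begin{proof}
The knot $T_{2,2g+1}$ is an $L$--space knot, so each $A^-_s$ has homology $\F[U]$. After truncation, the cone for $f=-1$ is equivalent to the free complex on generators $a_s$, for $|s|<g$, and $b_s$, for $-g\leq s<g$, with
\[\partial a_s=U^{V_s}b_s+U^{V_{-s}}b_{s-1}.\]
Here $V_s=n-\lfloor s/2\rfloor$ and $V_{-s}=V_s+s$ for $0\leq s<g$. All of these exponents are positive. The degree of $b_s$ is $-s(s+1)$, the degree of the cobordism map for $\ft_s$. Hence, for $s\geq0$,
\[\deg a_{\pm s}=1-2n-\bigl(s(s+1)-2\lfloor s/2\rfloor\bigr).\]
Let $\{x_0,x_1\}=\{b_0,b_{-1}\}$ and $y=a_0$. For $s>0$ replace $b_s$ by $b_s+U^sb_{s-1}$, and for $s<0$ replace $b_{s-1}$ by $b_{s-1}+U^{-s}b_s$. This triangular change of basis splits off, for each $s\neq0$, a two-generator summand with differential $U^{V_{|s|}}$. Properties (1)--(3) follow.

By (1) and (2), the only non-torsion classes in $\hf^-_0(\Sigma_n)$ are $x_0$ and $x_1$, and the map $\hf^-_0(\Sigma_n)\to\hfhat_0(\Sigma_n)$ is an isomorphism. By Theorem~\ref{thm:cone}, the maps for the conjugate spin$^c$ structures $\ft_0$ and $\ft_{-1}$ send the generator of $\hfhat(S^3)$ to distinct elements of $\hfhat_0(\Sigma_n)$. By \eqref{eq:conj}, $\iota$ is not the identity in degree zero. This proves (4).
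\end{proof}

We also write $x_0,x_1,y$ for the corresponding classes in $\hfhat(\Sigma_n)=C_n/UC_n$. By (1) and (2),
\begin{equation}\label{eq:symmetry}
\text{every symmetry of $\hfhat(\Sigma_n)$ fixes $y$ and preserves $\{x_0,x_1\}$.}
\end{equation}

The manifold $-\Sigma_n$ is $+1$ surgery on the left-handed torus knot $\overline{T}_{2,2g+1}$. Let $\mu_p\subset-\Sigma_n$ be the $(p,1)$--cable of the meridian of this knot, and put $c=p(p-1)/2$. We use the following case of Zhou's extension of \cite{Truong,HL}.

\begin{theorem}[Zhou \cite{Zhou}; see also \cite{HSZ}]\label{thm:zhou}
The complex $\cfk^\infty(-\Sigma_n,\mu_p)$ is filtered homotopy equivalent to the $+1$ surgery mapping cone
\[\X=\operatorname{Cone}\Bigl(\bigoplus_{s=-g+1}^{g+p-1}A_s\xrightarrow{\ v_s+h_s\ }\bigoplus_{s=-g+2}^{g+p-1}B_s\Bigr),\]
where each $A_s$ and $B_s$ is a copy of $\cfk^\infty(S^3,\overline T_{2,2g+1})$, equipped with the filtrations
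\begin{align*}
\text{on }A_s:&\quad \cI=\max(i,j-s),&\cJ&=\max(i-p,j-s)+ps-c,\\
\text{on }B_s:&\quad \cI=i,&\cJ&=i-p+ps-c.
\end{align*}
\end{theorem}

As usual for $+1$ surgery, the grading on $A_0$ is the Maslov grading, with no shift. The subquotient $\widehat\X=\X\{\cI=0\}$ is a model for $\cfhat(-\Sigma_n)$, on which $\cJ$ is the filtration induced by $\mu_p$.

\begin{proposition}\label{prop:cable}
Let $p>g$. After possibly exchanging the names of $x_0$ and $x_1$, the mirror $\overline\mu_p\subset\Sigma_n$ satisfies
\[\tau_{x_0}(\overline\mu_p)\leq c+g+1-p,\qquad \tau_{x_1}(\overline\mu_p)=c+g,\qquad \tau_y(\overline\mu_p)\geq c+1.\]
\end{proposition}

\begin{proof}
The complex $\cfk^\infty(S^3,\overline T_{2,2g+1})$ has generators $[u_k,i,j]$ with $|k|\leq g$ and $j-i=k$, of degree $k+g+2i$. Since $g$ is even, the generators with $k$ odd are cycles, and for $k$ even
\[\partial[u_k,i,j]=[u_{k-1},i,j-1]+[u_{k+1},i-1,j],\]
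where $u_{\pm(g+1)}=0$. Vertical homology is generated by $u_{-g}$, and horizontal homology by $u_g$. The homology of the whole complex is generated by a cycle that involves $u_k$ for every even $k$.

For $s\in\{0,1\}$, define an $\F[U]$--linear map $\X\{\cI\leq0\}\to\F[U]$ by taking the coefficient of $[u_{-g},0,-g]\in A_s$. It is a chain map, because $A_s$ is a quotient complex of $\X$ and $u_{-g}$ occurs in no boundary. It is nonzero on homology after inverting $U$, because the projection $\X\to A_s$ is a quasi-isomorphism. It also has degree zero. This is clear for $s=0$. For $s=1$, note that $[u_{-g},0,-g]\in\widehat A_1$ and the degree zero element $[u_g,-g,0]\in\widehat A_0$ both map to the generator of $H_*(\widehat B_1)$.

By duality, these two maps are non-torsion classes in $\hf^-_0(\Sigma_n)$. Their reductions modulo $U$, which are functionals $\lambda_0$ and $\lambda_1$ on $\hfhat(-\Sigma_n)$, therefore belong to $\{x_0,x_1\}$. Reading off the $\cJ$--level of $[u_{-g},0,-g]$ in $A_0$ and in $A_1$ gives
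\begin{equation}\label{eq:lambda}
\tau^{\lambda_0}(\mu_p)\geq-g-c,\qquad\tau^{\lambda_1}(\mu_p)\geq p-g-1-c.
\end{equation}

We next exhibit two cycles in $\widehat\X$. All of $\widehat B_0$ lies in $\cJ$--level $-p-c$.

The elements $[u_{-g},0,-g]\in\widehat A_0$ and $[u_g,-g-1,-1]\in\widehat A_{-1}$ are cycles in these complexes, of $\cJ$--levels $-g-c$ and $-p-c$. The first is killed by $h_0$ and the second by $v_{-1}$. Both map to the generator of $H_*(\widehat B_0)$. Adding a suitable element of $\widehat B_0$ to their sum gives a cycle of $\widehat\X$ of level $-g-c$, on which $\lambda_0=1$ and $\lambda_1=0$. Thus $\lambda_0\neq\lambda_1$, and the first inequality in \eqref{eq:lambda} is an equality. Setting $x_0=\lambda_1$ and $x_1=\lambda_0$, we obtain the first two assertions from \eqref{eq:dual}.

The element $[u_{-1},0,-1]\in\widehat A_0$ is a cycle of degree $2n-1$ and level $-1-c$. It is not a boundary in $\widehat A_0$, since the sum of the coefficients of $[u_{-1},0,-1]$ and $[u_1,-1,0]$ vanishes on boundaries. It is killed by $h_0$, and its image under $v_0$ is the boundary of $[u_0,0,0]\in\widehat B_0$. Adding this last element gives a cycle of $\widehat\X$ representing a nonzero class $\zeta\in\hfhat_{2n-1}(-\Sigma_n)$ with $\tau_\zeta(\mu_p)\leq-1-c$. Since $y$ spans $\hfhat_{1-2n}(\Sigma_n)$, we have $\tau_y(\overline\mu_p)=\tau^\zeta(\overline\mu_p)\geq c+1$.
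\end{proof}

We now pass from companions to satellites. For a pattern $P$, let $P_t\subset S^3$ be the satellite of the $t$--framed unknot. Part (2) of the next proposition is a version of an estimate of Roberts \cite{Roberts} for knots in $S^3$.

\begin{proposition}\label{prop:satellite}
Let $J$ be a knot in a homology sphere $Y$. There is a symmetry $\theta$ of $\hfhat(Y)$ such that the following hold for every pattern $P$ and every nonzero functional $\lambda$ on $\hfhat(Y)$. Let $w$ be the absolute value of the winding number of $P$.
\begin{enumerate}
\item If $w=0$, and $f\neq0$ is an integer with $f\leq\tau^\lambda(J)+\tau^{\lambda\theta}(J)-2$, then
\[\tau^\lambda(P(J))\geq\tau(P_{-f}).\]
\item If $w\neq0$, then there is a constant $\kappa(P)$, depending only on $P$, such that
\[\max\bigl(\tau^\lambda(P(J)),\tau^{\lambda\iota}(P(J))\bigr)\geq w\,\tau^\lambda(J)-\kappa(P).\]
\end{enumerate}
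\end{proposition}

\begin{proof}
Write $C=\cfk^\infty(Y,J)$. The map $v_s$ factors through $C\{i=0,j\leq s\}$, and the map $h_s$ factors through $C\{j=0,i\leq-s\}$. There is a graded homotopy self-equivalence of $C$ that exchanges the two filtrations \cite{OSknots}. Compose its restriction $C\{i\leq0\}\to C\{j\leq0\}$ with the equivalence used to define $h_s$, and let $\theta$ be the resulting symmetry. On homology,
\[\im v_s\subset I_s(J),\qquad\im h_s\subset\theta(I_{-s}(J)).\]

Suppose that $0\neq f\leq\tau^\lambda(J)+\tau^{\lambda\theta}(J)-2$, and put $s=\tau^\lambda(J)-1$. Then $f-s<\tau^{\lambda\theta}(J)$, so $\lambda$ vanishes on the images of both $v_s$ and $h_{s-f}$. The functional which equals $\lambda$ on $H_*(\widehat B_s)$ and vanishes on the other $H_*(\widehat B_{s'})$ therefore descends to the cokernel of $\sum(v+h)$ on homology. This cokernel is a subspace of the homology of the cone. By Theorem~\ref{thm:cone}, there is a functional $\lambda'$ on $\hfhat(Y_f(J))$ with
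\begin{equation}\label{eq:factor}
\lambda=\lambda'\circ\widehat F_{W_f,\ft_s}.
\end{equation}

Attach the two-handle of $W_f$ along an $f$--framed parallel of $J$ lying outside the solid torus that contains $P(J)$. In $Y_f(J)$ the $f$--framed longitude of this solid torus bounds a disk in its complement. Hence $P(J)$ becomes a copy of $P_{-f}$ contained in a ball. By \eqref{eq:kunneth}, all the invariants $\tau_\beta$ of this knot equal $\tau(P_{-f})$.

Let $S=P(J)\times[0,1]\subset W_f$. The disk just described meets the belt circle of the handle once, and a Seifert surface for $P_{-f}$ runs algebraically $\pm w$ times over this disk. So $[S]$ is $\pm w$ times the generator of $H_2(W_f)$, and
\[[S]^2=w^2f,\qquad\langle c_1(\ft_s),[S]\rangle=\pm w(2s-f).\]
If $\lambda(\alpha)\neq0$, then $\widehat F_{W_f,\ft_s}(\alpha)\neq0$ by \eqref{eq:factor}. Applying Theorem~\ref{thm:adjunction} to all such $\alpha$ gives
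\begin{equation}\label{eq:bound}
\tau^\lambda(P(J))\geq\tau(P_{-f})+\tfrac12\bigl(w^2f+\langle c_1(\ft_s),[S]\rangle\bigr).
\end{equation}
When $w=0$ this is (1).

Suppose that $w\neq0$, and take $f$ very negative. By \eqref{eq:conj} and \eqref{eq:factor}, $\lambda\iota$ factors through the map for $\bar\ft_s$. Thus \eqref{eq:bound} also holds for $\lambda\iota$, with the sign of the Chern class term reversed. For one of the two functionals, this term is $w(2s-f)$. The pattern $P$ is cobordant in $S^1\times D^2\times[0,1]$ to a suitably oriented $(w,1)$--cable, by a connected surface of some genus $\kappa_0$. The genus bound for $\tau$ and its value on torus knots \cite{OStau} give
\[\tau(P_{-f})\geq\tau(T_{w,1-wf})-\kappa_0=-\tfrac12 w(w-1)f-\kappa_0.\]
For the functional in question, the right side of \eqref{eq:bound} is therefore at least $ws-\kappa_0$. This proves (2), with $\kappa(P)=\kappa_0+w$.
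\end{proof}

\begin{definition}\label{def:gap}
A knot $K\subset\Sigma_n$ has an \emph{$h$--gap} if one of the following holds, where $m=\min(\tau_{x_0}(K),\tau_{x_1}(K))$:
\begin{enumerate}
\item[(A)] $\max(\tau_{x_0}(K),\tau_{x_1}(K))>m+2h$;
\item[(B)] $\tau_\alpha(K)\geq m$ for every nonzero $\alpha\in\hfhat_0(\Sigma_n)$, and $\tau_y(K)>m+2h$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:gap}
Let $P$ and $h$ be as in Theorem~\ref{thm:main}. There is a knot $J\subset\Sigma_n$ such that $P(J)$ has an $h$--gap.
\end{proposition}

\begin{proof}
Let $\overline P$ be the mirror pattern. Thus $\overline P(\overline J)$ is the mirror of $P(J)$, and $\overline P_{-t}$ is the mirror of $P_t$.

First suppose that $w\neq0$, and take $J=\overline\mu_p$ with $p>g$. Let $\lambda$ be the functional supported in degree zero with $\lambda(x_0)=0$ and $\lambda(x_1)=1$. Proposition~\ref{prop:cable} gives $\tau^\lambda(J)=c+g$. Each of $\lambda$ and $\lambda\iota$ is nonzero on one of $x_0,x_1$. Hence Proposition~\ref{prop:satellite}(2) gives
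\[\max_{i}\tau_{x_i}(P(J))\geq w(c+g)-\kappa(P).\]
Now apply the same statement in $-\Sigma_n$, to the pattern $\overline P$ and the functional $x_0$. By \eqref{eq:dual} and \eqref{eq:symmetry},
\[\min_{i}\tau_{x_i}(P(J))\leq w(c+g+1-p)+\kappa(\overline P).\]
So (A) holds when $p$ is large.

Now suppose that $w=0$. The pattern bounds a surface in the solid torus, so the knots $P_t$ have bounded genus. Let $\tau_-$ and $\tau_+$ be the least and greatest values of $\tau(P_t)$ for $t\neq0$, attained at $t_-$ and $t_+$ respectively. Apply Proposition~\ref{prop:satellite}(1), with $f$ very negative, to $P$ and to $\overline P$. We find that
\begin{equation}\label{eq:range}
\tau_-\leq\tau_\alpha(P(J))\leq\tau_+
\end{equation}
for every knot $J$ in every homology sphere and every $\alpha\neq0$. The case of $S^3$, together with the hypothesis on $P$, shows that $\tau_+-\tau_->2h$.

Put $N=\max(|t_-|,|t_+|)+2$ and $p=3N+2g+1$. Choose $T\subset S^3$ with $\tau(T)=N-c$, and let $J=\overline\mu_p\#T$. By Proposition~\ref{prop:cable},
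\[\tau_y(J)\geq N+1,\qquad\tau_{x_0}(J)\leq\tau_{x_1}(J),\qquad\tau_{x_0}(J)+\tau_{x_1}(J)\leq-N.\]

Let $\lambda$ be the nonzero functional supported in degree $1-2n$. Then $\lambda\theta=\lambda$ and $\tau^\lambda=\tau_y$. Proposition~\ref{prop:satellite}(1) applies with $f=-t_+$, and gives $\tau_y(P(J))\geq\tau_+$.

Next regard $x_0$ as a functional on $\hfhat(-\Sigma_n)$, and let $\theta$ be the symmetry associated with $\overline J$. By \eqref{eq:symmetry}, $x_0\theta$ is $x_0$ or $x_1$. In either case \eqref{eq:dual} gives $\tau^{x_0}(\overline J)+\tau^{x_0\theta}(\overline J)\geq N$. Proposition~\ref{prop:satellite}(1) applies to $\overline P$ with $f=t_-$, and gives
\[-\tau_{x_0}(P(J))=\tau^{x_0}(\overline P(\overline J))\geq\tau(\overline P_{-t_-})=-\tau_-.\]
Together with \eqref{eq:range}, these two inequalities show that (B) holds with $m=\tau_-$.
\end{proof}

\section{An obstruction to PL concordance}

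In this section we show that knots with gaps are independent, and deduce the results of the introduction. We first record the properties of connected sums of $\Sigma_n$ that we need.

\begin{lemma}\label{lem:sum}
Let $Z$ be the connected sum of $k\geq1$ copies of $\Sigma_n$, so that $\cf^-(Z)\simeq C_n^{\otimes k}$.
\begin{enumerate}
\item The degree zero part of $C_n^{\otimes k}$ has as a basis the tensors $x_{i_1}\otimes\dots\otimes x_{i_k}$. It maps isomorphically to $\hf^-_0(Z)$ and to $\hfhat_0(Z)$.
\item The degree $1-2n$ part of $C_n^{\otimes k}$ has as a basis the tensors with one factor equal to $y$ and the others in $\{x_0,x_1\}$. It maps isomorphically to $\hfhat_{1-2n}(Z)$.
\item If $z\in\hf_0^-(Z)$ is nonzero, then $U^{n-1}z\neq0$.
\item No non-torsion class in $\hf^-_0(Z)$ is fixed by $\iota$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) follow from the degrees in Lemma~\ref{lem:model} and the vanishing of the differential modulo $U$. For (2), note that a tensor of odd degree has a factor of odd degree, and that this factor already has degree at most $1-2n$.

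The degree zero part lies in the $k$th tensor power of the summand spanned by $x_0,x_1,y$. This power is a summand of $C_n^{\otimes k}$ whose differential is divisible by $U^n$, which gives (3).

By the connected sum formula of Hendricks, Manolescu and Zemke \cite{HMZ}, some equivalence $\cf^-(Z)\simeq C_n^{\otimes k}$ carries $\iota$ to $\iota^{\otimes k}$ up to homotopy. By Lemma~\ref{lem:model}(4), $\iota^{\otimes k}$ acts on the basis in (1) as an involution without fixed points. A fixed class is therefore a sum of an even number of basis elements. Any two basis elements differ by a torsion class, so such a sum is torsion.
\end{proof}

Parts (3) and (4) do not depend on the equivalence $\cf^-(Z)\simeq C_n^{\otimes k}$. Below we use one that is compatible with the knot filtration.

\begin{theorem}\label{thm:obstruction}
For each $n\geq1$, let $K_n\subset\Sigma_n$ be a knot with an $h$--gap. Then no nontrivial linear combination of the pairs $(\Sigma_n\#-\Sigma_n,K_n)$ bounds a PL surface of genus at most $h$ in a homology ball.
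\end{theorem}

\begin{proof}
Suppose that some nontrivial combination does. Let $n$ be the largest index that occurs, and let $k$ be its coefficient. Reversing orientations if necessary, we may assume that $k>0$. Let $(Z,K)$ be the connected sum of $k$ copies of $(\Sigma_n,K_n)$.

Delete a ball neighborhood of an arc in the surface that contains its cone points. This gives a smooth surface from the combination to a knot in $S^3$. Move the $k$ summands $(-\Sigma_n,\text{unknot})$, and all summands of smaller index, to the other end. We obtain a homology cobordism containing a smooth connected surface of genus at most $h$ between
\[(Z,K)\qquad\text{and}\qquad(Z\#Y',K').\]
Here $Y'$ is a connected sum, possibly empty, of manifolds $\Sigma_j\#-\Sigma_j$ with $j<n$, and $K'$ lies in the summand $Y'$. The manifold $Y'$ bounds a homology ball, so $d(Y')=0$. By Lemma~\ref{lem:model}(3), duality and the K\"unneth formula, $U^{n-1}$ annihilates the torsion submodule of $\hf^-(Y')$.

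Use the filtered K\"unneth formula and Lemma~\ref{lem:model} to identify $\cf^-(Z)$ with $E=C_n^{\otimes k}$, and $\cf^-(Z\#Y')$ with $E\otimes\cf^-(Y')$. The homology cobordism and its reverse induce grading-preserving chain maps
\[F\colon E\to E\otimes\cf^-(Y'),\qquad G\colon E\otimes\cf^-(Y')\to E.\]
They are isomorphisms on homology after inverting $U$ \cite{OSabs}, and they commute with conjugation on homology by \eqref{eq:conj}. We write a hat for reduction modulo $U$. By Theorem~\ref{thm:adjunction}, $\widehat F$ and $\widehat G$ send $I_r$ into $I_{r+h}$ for every $r$. By \eqref{eq:kunneth}, the subspace $I_r$ for the knot $K'\subset Z\#Y'$ is $\hfhat(Z)\otimes I_r(Y',K')$.

Let $m$ be as in Definition~\ref{def:gap} for $K_n$, and name the classes so that $\tau_{x_0}(K_n)=m$. Then $x_0^{\otimes k}\in I_{km}(K)$. Choose a grading-preserving chain map $\pi\colon E\to\F[U]$ that is an isomorphism on homology after inverting $U$. Put
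\[\beta=(\pi\otimes1)F(x_0^{\otimes k})\in\cf^-(Y').\]
This is a cycle of degree zero with non-torsion homology class, and $[\widehat\beta]\in I_{km+h}(Y',K')$. Define a grading-preserving chain map
\[\Gamma\colon E\to E,\qquad\Gamma(z)=G(z\otimes\beta).\]
It is an isomorphism on homology after inverting $U$, and
\begin{equation}\label{eq:low}
\widehat\Gamma\bigl(\hfhat(Z)\bigr)\subset I_{km+2h}(K).
\end{equation}

We claim that $\Gamma$ is nonzero on some torsion class $t\in\hf^-_0(Z)$. Since $d(Y')=0$, the class of $\beta$ generates a free summand of $\hf^-(Y')$. Hence
\[\cf^-(Y')\simeq\F[U]\beta\oplus Q,\]
where $Q$ is a direct sum of two-generator complexes with differentials $U^\ell$, $\ell\leq n-1$. The homology of $E\otimes Q$ is annihilated by $U^{n-1}$. By Lemma~\ref{lem:sum}(3), $G$ vanishes on its degree zero part. It follows that $G$ and $\Gamma$ have the same image in $\hf^-_0(Z)$. In particular, the image of $\Gamma$ in $\hf^-_0(Z)$ is invariant under $\iota$. This image contains the non-torsion class $v=[\Gamma(x_0^{\otimes k})]$, and so it contains the torsion class $v+\iota v$. The latter is nonzero by Lemma~\ref{lem:sum}(4). Any preimage $t$ of $v+\iota v$ is torsion, which proves the claim.

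Suppose that $K_n$ satisfies (A). The classes $x_1$ and $x_0+x_1$ both have level greater than $m+2h$. By \eqref{eq:kunneth} and Lemma~\ref{lem:sum}(1), the degree zero part of $I_{km+2h}(K)$ is spanned by $x_0^{\otimes k}$. So \eqref{eq:low} implies that $\Gamma$ has rank at most one on $\hf^-_0(Z)\cong\hfhat_0(Z)$. But its image contains the independent classes $v$ and $v+\iota v$, a contradiction.

Suppose that $K_n$ satisfies (B). By \eqref{eq:kunneth} and Lemma~\ref{lem:sum}(2), every nonzero class of degree $1-2n$ has level at least
\[(k-1)m+\tau_y(K_n)>km+2h.\]
So \eqref{eq:low} implies that $\widehat\Gamma$ vanishes in degree $1-2n$. By Lemma~\ref{lem:sum}(2) again, the chain map $\Gamma$ itself vanishes in that degree. Regard $t$ as a cycle of $E$. Since $U^n$ annihilates the torsion submodule of $\hf^-(Z)$, there is a chain $e$ of degree $1-2n$ with $\partial e=U^nt$. Then
\[U^n\Gamma(t)=\partial\Gamma(e)=0\]
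in the free module $E$. Hence $\Gamma(t)=0$, contradicting the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each $n$, take the knot $J_n\subset\Sigma_n$ given by Proposition~\ref{prop:gap}, and regard it as a knot in $\Sigma_n\#-\Sigma_n$. Apply Theorem~\ref{thm:obstruction} to $K_n=P(J_n)$. The last assertion is the case $h=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:whitehead}]
Let $D$ be the positive untwisted Whitehead pattern. By Hedden \cite{Hedden}, $\tau(D(K))$ equals $1$ if $\tau(K)>0$, and $0$ otherwise. Thus $\tau\circ D^r$ takes the value $1$ on $T_{2,3}$ and $0$ on the unknot, and Theorem~\ref{thm:main} applies with $h=0$. An untwisted Whitehead double in a homology sphere bounds a surface of genus one and has Alexander polynomial one. It is therefore topologically slice, by \cite[Theorem 11.7B]{FQ}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:genus}]
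Let $P(K)$ be the $(2h+1,1)$--cable of $D(K)$. The knot $D(T_{2,3})$ has $\tau$ equal to its genus, so $\varepsilon(D(T_{2,3}))=1$. Hom's cabling formula \cite{Hom} then gives $\tau(P(T_{2,3}))=2h+1$. The pattern $P$ sends the unknot to the unknot, so Theorem~\ref{thm:main} applies. The knots $P(J_n)$, and all their linear combinations, have Alexander polynomial one and hence are topologically slice.
\end{proof}

We end by making the family of Whitehead doubles explicit.

\begin{example}
For $P=D$ we have $\tau_-=0$ and $\tau_+=1$, and we may take $t_-=1$ and $t_+=-1$. The proof of Proposition~\ref{prop:gap} then has $N=3$ and $p=4n+10$. Let $T_n$ be the left-handed $(2,\,p(p-1)-5)$ torus knot, so that $\tau(T_n)=3-p(p-1)/2$. The genus one knots
\[D(\overline\mu_{4n+10}\#T_n)\subset\Sigma_n\#-\Sigma_n,\qquad n\geq1,\]
are linearly independent in $\CZhat/\CZ$.
\end{example}

\begin{thebibliography}{DHMS24}

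\bibitem[DHMS24]{DHMS} I.~Dai, M.~Hedden, A.~Mallick, and M.~Stoffregen, \emph{Rank-expanding satellites, Whitehead doubles, and Heegaard Floer homology}, J. Topol. \textbf{17} (2024).

\bibitem[DHST24]{DHST} I.~Dai, J.~Hom, M.~Stoffregen, and L.~Truong, \emph{Homology concordance and knot Floer homology}, Math. Ann. \textbf{390} (2024).

\bibitem[FQ90]{FQ} M.~Freedman and F.~Quinn, \emph{Topology of 4-manifolds}, Princeton Mathematical Series 39, Princeton University Press, 1990.

\bibitem[Hed07]{Hedden} M.~Hedden, \emph{Knot Floer homology of Whitehead doubles}, Geom. Topol. \textbf{11} (2007).

\bibitem[HHL21]{HHL} K.~Hendricks, J.~Hom, and T.~Lidman, \emph{Applications of involutive Heegaard Floer homology}, J. Inst. Math. Jussieu \textbf{20} (2021).

\bibitem[HK12]{HK} M.~Hedden and P.~Kirk, \emph{Instantons, concordance, and Whitehead doubling}, J. Differential Geom. \textbf{91} (2012).

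\bibitem[HL24]{HL} M.~Hedden and A.~S. Levine, \emph{A surgery formula for knot Floer homology}, Quantum Topol. \textbf{15} (2024).

\bibitem[HLL22]{HLL} J.~Hom, A.~S. Levine, and T.~Lidman, \emph{Knot concordance in homology cobordisms}, Duke Math. J. \textbf{171} (2022).

\bibitem[HM17]{HM} K.~Hendricks and C.~Manolescu, \emph{Involutive Heegaard Floer homology}, Duke Math. J. \textbf{166} (2017).

\bibitem[HMZ18]{HMZ} K.~Hendricks, C.~Manolescu, and I.~Zemke, \emph{A connected sum formula for involutive Heegaard Floer homology}, Selecta Math. \textbf{24} (2018).

\bibitem[Hom14]{Hom} J.~Hom, \emph{Bordered Heegaard Floer homology and the tau-invariant of cable knots}, J. Topol. \textbf{7} (2014).

\bibitem[HPC21]{HPC} M.~Hedden and J.~Pinz\'on-Caicedo, \emph{Satellites of infinite rank in the smooth concordance group}, Invent. Math. \textbf{225} (2021).

\bibitem[HR23]{HR} M.~Hedden and K.~Raoux, \emph{Knot Floer homology and relative adjunction inequalities}, Selecta Math. \textbf{29} (2023).

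\bibitem[HSZ24]{HSZ} J.~Hom, M.~Stoffregen, and H.~Zhou, \emph{PL-genus of surfaces in homology balls}, Forum Math. Sigma \textbf{12} (2024).

\bibitem[Lev16]{Levine} A.~S. Levine, \emph{Nonsurjective satellite operators and piecewise-linear concordance}, Forum Math. Sigma \textbf{4} (2016).

\bibitem[MO10]{MO} C.~Manolescu and P.~Ozsv\'ath, \emph{Heegaard Floer homology and integer surgeries on links}, arXiv:1011.1317.

\bibitem[OS03a]{OSabs} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. \textbf{173} (2003).

\bibitem[OS03b]{OStau} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Knot Floer homology and the four-ball genus}, Geom. Topol. \textbf{7} (2003).

\bibitem[OS04]{OSknots} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and knot invariants}, Adv. Math. \textbf{186} (2004).

\bibitem[OS06]{OSfour} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic triangles and invariants for smooth four-manifolds}, Adv. Math. \textbf{202} (2006).

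\bibitem[OS08]{OSinteger} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Knot Floer homology and integer surgeries}, Algebr. Geom. Topol. \textbf{8} (2008).

\bibitem[Rob12]{Roberts} L.~Roberts, \emph{Some bounds for the knot Floer $\tau$-invariant of satellite knots}, Algebr. Geom. Topol. \textbf{12} (2012).

\bibitem[Sat19]{Sato} K.~Sato, \emph{The $\nu^+$-equivalence classes of genus one knots}, arXiv:1907.09116.

\bibitem[Tru19]{Truong} L.~Truong, \emph{A refinement of the Ozsv\'ath--Szab\'o large integer surgery formula and knot concordance}, arXiv:1904.00288.

\bibitem[Zho21]{Zhou21} H.~Zhou, \emph{Homology concordance and an infinite rank free subgroup}, J. Topol. \textbf{14} (2021).

\bibitem[Zho22]{Zhou} H.~Zhou, \emph{A filtered mapping cone formula for cables of the knot meridian}, arXiv preprint, 2022.

\end{thebibliography}

\end{document}
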